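# A short proof of the power law for Buffon's needle near the Sierpiński gasket

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bond and Volberg proved that the Favard length of the $n$-th generation of the one-dimensional Sierpiński gasket is $O(n^{-p})$ for some $p>0$. We give a short, self-contained proof, with $p=1/9$. The proof treats one direction at a time and uses nothing deeper than Plancherel's theorem.

## 1. Introduction

Let $\Delta\subset\mathbb R^2$ be a nondegenerate closed triangle. Put $\mathcal G_0=\Delta$, and let $\mathcal G_{n+1}$ be the union of the images of $\mathcal G_n$ under the three homotheties of ratio $1/3$ centred at the vertices of $\Delta$. The Favard length of a compact planar set $Y$ is
$$\operatorname{Fav}(Y)=\frac1\pi\int_0^\pi|\operatorname{proj}_\theta Y|\,d\theta .$$

**Theorem 1.** *There is an absolute constant $C$ such that, for all $n\ge1$,*
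$$\operatorname{Fav}(\mathcal G_n)\le C\,\frac{(\operatorname{diam}\Delta)^3}{\operatorname{area}\Delta}\;n^{-1/9}.$$

For fixed $\Delta$, the $3^{-n}$-neighbourhood of $\mathcal G_n$ is covered by boundedly many translates of $\mathcal G_n$. So the bound $O(n^{-1/9})$ also holds when the gasket is approximated by discs or by its $3^{-n}$-neighbourhood.

### Previous work

The first quantitative upper bounds for self-similar sets of this kind are due to Peres and Solomyak [PS]. Nazarov, Peres and Volberg [NPV] proved the first power law, for the four-corner Cantor set.

Bond and Volberg [BV1] proved the power law for the gasket, for $p<1/225$. They then shortened the Fourier-analytic part of their proof [BV2], [BV3, §2]. In [BV3] the result is stated for $p<1/12$, and a remark extends it to $p<1/11.262$. These are the simplest proof and the best exponent for the gasket that I know of. In the other direction, the argument of Bateman and Volberg [BaV] gives a lower bound of order $(\log n)/n$.

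These power laws, and later ones for other sets [BLV], [M], follow the scheme of [NPV], which is surveyed in [Ł]. It has two parts.

1. Two combinatorial theorems about stacks of triangles reduce the problem to a lower bound for the $L^2$ norm of the projection multiplicity function.
2. That lower bound is proved outside a small set of directions. This requires Salem's trick, a localization lemma for exponential sums, and an estimate, averaged over directions, for one Riesz product on the set of small values of another.

### What is new

The proof below uses none of these ingredients, and it improves the exponent. It also gives an estimate in each individual direction, under an explicit arithmetic condition.

For $t\in[-1,1]$ and $X\subset\mathbb R$, define
$$\Phi X=\tfrac13\bigl(X+\{0,1,t\}\bigr),\qquad E_n=E_n(t)=\Phi^n\bigl[-\tfrac12,\tfrac12\bigr].$$
Since $E_1\subset E_0$, the sets $E_n$ decrease. In suitable affine coordinates, $E_n(t)$ contains the image of $\mathcal G_n$ under $(x,y)\mapsto x+ty$. Write $\|x\|$ for the distance from $x$ to $\mathbb Z$.

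**Theorem 2.** *There is an absolute constant $C_0$ with the following property. Let $Q\ge3$ and $1\le R\le Q$ be integers, and let $t\in[-1,1]$ satisfy*
$$\|qt\|\ge 1/Q\qquad\text{for } q=1,\dots,R .$$
*Then $|E_n(t)|\le 16/R$ for all $n\ge C_0\,Q^{26/3}\log^2Q$.*

This is a quantitative form of Kenyon's theorem [K] that $\bigcap_nE_n(t)$ has measure zero for irrational $t$. Theorem 1 follows by integrating in $t$.

### The idea

If $E_n$ is not small, then the normalized indicator function $f$ of some $E_j$ is bounded and almost fixed by the transfer operator $T$ of $\Phi$. The condition on $t$ keeps $\hat f$ away from zero on $[-R,R]$. We can therefore solve $g*f=F$, where $F$ is a spike of width $1/R$. Applying $T^k$ gives $g_k*f\approx T^kF$, where $g_k$ is $g$ rescaled by $3^{-k}$. A fixed share of the mass of $T^kF$ lies on a set of measure at most $1/R$. But by Plancherel's theorem, $g_k*f$ is close to a bounded function for some $k$, and this is a contradiction.

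Several ingredients have antecedents. The exact equation $Tf=f$ is standard for self-similar tiles [K], [LW], and the increments $|E_j|-|E_{j+1}|$ were used by Bongers [B] for lower bounds. Lemma 3 is a variant of the triple-angle telescoping in [BV2]. Choosing a frequency scale by pigeonholing is as in [NPV]. Division by $\hat f$ is the device behind Wiener's Tauberian theorem, and (7) is the Carlson–Beurling inequality. No result from the cited papers is used in the proofs.

**Notation.** We write $\hat u(\xi)=\int u(x)e^{-2\pi ix\xi}\,dx$ and $u_k(x)=3^ku(3^kx)$. Thus $\|u_k\|_1=\|u\|_1$ and $\widehat{u_k}(\xi)=\hat u(3^{-k}\xi)$. The notation $a\lesssim b$ means $a\le Cb$ with an absolute constant $C$ that does not depend on $C_0$.

## 2. The transfer operator

Fix $t\in[-1,1]$. For $u\in L^1(\mathbb R)$ put
$$Tu(x)=u(3x)+u(3x-1)+u(3x-t).$$
The following facts are immediate.

* $T$ preserves positivity and integrals, and $\|Tu\|_1\le\|u\|_1$.
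* If $u$ vanishes outside $X$, then $Tu$ vanishes outside $\Phi X$.
* $T\mathbf 1_X\ge\mathbf 1_{\Phi X}$ and $|\Phi X|\le|X|$.

With $\varphi(\xi)=\frac13(1+e^{-2\pi i\xi}+e^{-2\pi it\xi})$ we have $\widehat{Tu}(\xi)=\varphi(\xi/3)\,\hat u(\xi/3)$. Hence
$$\widehat{T^ku}(\xi)=\hat u(3^{-k}\xi)\prod_{l=1}^k\varphi(3^{-l}\xi).\tag{1}$$
Comparing Fourier transforms, we get, for $g,u\in L^1$,
$$T^k(g*u)=g_k*T^ku.\tag{2}$$

**Lemma 3.** *For all $\xi\in\mathbb R$ and $m\ge1$,*
$$\prod_{l=1}^m|\varphi(3^{-l}\xi)|\ \ge\ \tfrac23\,18^{-m/2}\,\bigl(\|\xi\|+\|t\xi\|\bigr).$$

*Proof.* Let $a,b,c$ be complex numbers of modulus $1$. Put $s=a+b+c$, $r=|s|$ and $r'=|a^3+b^3+c^3|$. Since $ab+bc+ca=abc\,\bar s$, Newton's identity reads
$$a^3+b^3+c^3=s^3-3s(ab+bc+ca)+3abc=s^3+3abc\,(1-r^2).$$
If $r\ge1$, then $r'\ge r^3-3(r^2-1)$, that is, $3-r'\le r^2(3-r)$. If $r\le1$, then $r'\ge3(1-r^2)-r^3$, that is, $3-r'\le r^2(3+r)$. In both cases
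$$3-r'\le 2r^2(3-r).$$

Taking for $a,b,c$ the three terms of $3\varphi(\xi/3)$ gives
$$1-|\varphi(\xi)|\le18\,|\varphi(\xi/3)|^2\,\bigl(1-|\varphi(\xi/3)|\bigr).$$
By iteration,
$$1-|\varphi(\xi)|\le18^m\prod_{l=1}^m|\varphi(3^{-l}\xi)|^2.$$

To bound the left side from below, use $9-|a+b+c|^2=|a-b|^2+|b-c|^2+|c-a|^2$ and $|1-e^{2\pi ix}|\ge4\|x\|$. These give
$$18\bigl(1-|\varphi(\xi)|\bigr)\ge9-|3\varphi(\xi)|^2\ge16\bigl(\|\xi\|^2+\|t\xi\|^2\bigr)\ge8\bigl(\|\xi\|+\|t\xi\|\bigr)^2 .$$
Combine the last two displays and take square roots. ∎

## 3. Proof of Theorem 2

Suppose, for a contradiction, that $|E_n|>16/R$. Put $\varepsilon=2(\log Q)/n$. The hypothesis on $n$ says that
$$\varepsilon\,Q^{26/3}\log Q\le 2/C_0.\tag{3}$$

### Step 1. An almost invariant density

We have $|E_0|=1$ and $|E_n|\ge1/Q$. So some $j<n$ satisfies
$$|E_{j+1}|/|E_j|\ge Q^{-1/n}\ge1-\varepsilon/2 .$$
Let $f=\mathbf 1_{E_j}/|E_j|$. This is a probability density supported in $[-\frac12,\frac12]$, and
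$$\|f\|_\infty=\|f\|_2^2=1/|E_j|<R/16.\tag{4}$$

The probability densities $f$ and $Tf$ both dominate $\mathbf 1_{E_{j+1}}/|E_j|$, which has integral at least $1-\varepsilon/2$. Hence $\|Tf-f\|_1\le\varepsilon$. Since $T$ does not increase $L^1$ norms,
$$\|T^kf-f\|_1\le k\varepsilon\qquad(k\ge1).\tag{5}$$

### Step 2. A lower bound for $\hat f$

Let $M=120\,Q^{7/3}$. We claim that
$$|\hat f(\xi)|\ge1/M\qquad\text{for }|\xi|\le R.\tag{6}$$

If $|\xi|\le\frac13$, then $\operatorname{Re}\hat f(\xi)\ge\cos\frac\pi3=\frac12$, because $f$ is supported in $[-\frac12,\frac12]$.

Now let $\frac13<|\xi|\le R$, and let $q$ be an integer nearest to $\xi$, so that $|q|\le R$. If $q=0$, then $\|\xi\|>\frac13\ge1/Q$. If $q\ne0$, then
$$1/Q\le\|qt\|\le\|t\xi\|+|t|\,|q-\xi|\le\|t\xi\|+\|\xi\| .$$
In either case $\|\xi\|+\|t\xi\|\ge1/Q$.

Choose $m$ with $3Q\le3^m<9Q$. Then $|3^{-m}\xi|\le\frac13$, so $|\hat f(3^{-m}\xi)|\ge\frac12$. Since $18^3<3^8$, we also have $18^{m/2}\le(9Q)^{4/3}\le20\,Q^{4/3}$. By (1) and Lemma 3,
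$$|\widehat{T^mf}(\xi)|\ge\frac12\cdot\frac23\cdot\frac1{20\,Q^{4/3}}\cdot\frac1Q=\frac2M .$$
By (5), $|\hat f(\xi)|\ge 2/M-m\varepsilon$. Since $mM\lesssim Q^{7/3}\log Q$, inequality (3) gives $m\varepsilon\le1/M$ when $C_0$ is large. This proves (6).

### Step 3. Deconvolution

Let $F$ be the Fejér kernel
$$F(x)=R\Bigl(\frac{\sin\pi Rx}{\pi Rx}\Bigr)^2,\qquad\hat F(\xi)=\max\bigl(1-|\xi|/R,\,0\bigr).$$
It is a probability density. Define $g\in L^2$ by $\hat g=\hat F/\hat f$ on $[-R,R]$ and $\hat g=0$ elsewhere. The function $\hat g$ is continuous and piecewise $C^1$. From (6) and $|\hat f'|\le\pi$ we get
$$|\hat g|\le M,\qquad|\hat g'|\le M/R+\pi M^2\le5M^2 .$$
By Cauchy–Schwarz and Plancherel,
$$\|g\|_1^2\le\int\frac{dx}{1+x^2/M^2}\int\Bigl(1+\frac{x^2}{M^2}\Bigr)|g|^2\,dx
=\pi M\Bigl(\|\hat g\|_2^2+\frac{\|\hat g'\|_2^2}{4\pi^2M^2}\Bigr)\lesssim M^3R\lesssim Q^8.\tag{7}$$
Thus $g\in L^1$, and $g*f=F$.

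### Step 4. Choice of a scale

Let $h=g-F$. Then $\hat h$ vanishes at $0$ and outside $[-R,R]$, and the bounds of Step 3 give
$$|\hat h(\xi)|\le\min\bigl(2M,\ 6M^2|\xi|\bigr).$$

Consider the sum $\sum_{k\ge1}|\hat h(3^{-k}\xi)|^2$. The terms with $3^{-k}|\xi|\le1/M$ are dominated by a geometric series with sum $O(M^2)$. There are at most $1+\log_3(MR)$ other nonzero terms, each at most $4M^2$. So the sum is bounded, uniformly in $\xi$, by a positive integer
$$N\lesssim Q^{14/3}\log Q .$$
By Plancherel, $\sum_{k\ge1}\|h_k*f\|_2^2\le N\|f\|_2^2$. Hence we can fix $k\in\{1,\dots,N\}$ with
$$\|h_k*f\|_2\le\|f\|_2.\tag{8}$$

### Step 5. The contradiction

Let $J=[-\frac1{2R},\frac1{2R}]$ and $X=\Phi^kJ$, so that $|X|\le1/R$. We have $F\ge4R/\pi^2$ on $J$, and $T^k(F\mathbf 1_J)$ vanishes outside $X$. Therefore
$$\int_XT^kF\ \ge\ \int_{\mathbb R} T^k(F\mathbf 1_J)=\int_JF\ \ge\ \frac4{\pi^2}>\frac25.\tag{9}$$

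On the other hand, apply (2) to $F=g*f$ and use $g_k=F_k+h_k$:
$$T^kF=g_k*T^kf=F_k*f+h_k*f+g_k*(T^kf-f).$$
We integrate the three terms over $X$. By (4),
$$\int_XF_k*f\le|X|\,\|f\|_\infty\le\frac1{16}.$$
By Cauchy–Schwarz, (8) and (4),
$$\int_X|h_k*f|\le|X|^{1/2}\|f\|_2\le\frac14.$$
By (5), (7) and (3),
$$\int_X|g_k*(T^kf-f)|\le\|g\|_1\,N\varepsilon\lesssim Q^4\cdot Q^{14/3}\log Q\cdot\varepsilon\le\frac2{C_0}.$$
For large $C_0$ the third integral is at most $\frac1{16}$. Then $\int_XT^kF\le\frac38<\frac25$, which contradicts (9). ∎

## 4. Proof of Theorem 1

**Averaging in $t$.** We first show that
$$\int_{-1}^1|E_n(t)|\,dt\lesssim n^{-1/9}.\tag{10}$$
Since $|E_n(t)|\le1$, we may assume that $n$ is large. Put $Q=\lceil n^{1/9}\log n\rceil$. Since $26/3<9$, we have $n\ge C_0Q^{26/3}\log^2Q$.

For each $t$, let $q(t)$ be the least positive integer $q$ with $\|qt\|<1/Q$. By Dirichlet's pigeonhole principle, $q(t)\le Q$. We have
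$$|E_n(t)|\le32/q(t).$$
This is trivial if $q(t)=1$, and otherwise follows from Theorem 2 with $R=q(t)-1$.

For each $q$, the set $\{t\in[-1,1]:\|qt\|<1/Q\}$ has measure $4/Q$. Hence
$$\int_{-1}^1|E_n(t)|\,dt\le\sum_{q=1}^Q\frac{32}q\cdot\frac4Q\lesssim\frac{\log Q}Q\lesssim n^{-1/9},$$
which is (10).

**A right triangle.** Let $\Delta$ have vertices $(0,0)$, $(\frac12,0)$, $(0,\frac12)$. Then
$$\mathcal G_{n+1}=\tfrac13\bigl(\mathcal G_n+\{(0,0),(1,0),(0,1)\}\bigr).$$
By induction, the map $(x,y)\mapsto x+ty$ sends $\mathcal G_n$ into $E_n(t)$. So $|\operatorname{proj}_\theta\mathcal G_n|\le|E_n(\tan\theta)|$ for $|\theta|\le\pi/4$. The symmetry $x\leftrightarrow y$ covers the remaining directions. Substituting $t=\tan\theta$ and using (10),
$$\operatorname{Fav}(\mathcal G_n)\le\frac2\pi\int_{-1}^1|E_n(t)|\,\frac{dt}{1+t^2}\lesssim n^{-1/9}.$$

**A general triangle.** Write $v\cdot Y=\{v\cdot y:y\in Y\}$. In polar coordinates,
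$$\operatorname{Fav}(Y)=\frac3{2\pi}\int_{|v|\le1}|v\cdot Y|\,dv.$$
For an invertible linear map $A$, the substitution $w=A^{\mathsf T}v$ gives
$$\operatorname{Fav}(AY)\le\frac{\|A\|_{\rm op}^3}{|\det A|}\operatorname{Fav}(Y).$$
Up to translation, any $\Delta$ is the image of the right triangle above under a linear map $A$ with $\|A\|_{\rm op}\lesssim\operatorname{diam}\Delta$ and $|\det A|=8\operatorname{area}\Delta$. The same map carries the $n$-th generation of one gasket to that of the other. Theorem 1 follows. ∎

## References

[B] R. Bongers, *Geometric bounds for Favard length*, arXiv:1711.09858.

[BaV] M. Bateman and A. Volberg, *An estimate from below for the Buffon needle probability of the four-corner Cantor set*, Math. Res. Lett. 17 (2010), 959–967.

[BLV] M. Bond, I. Łaba and A. Volberg, *Buffon's needle estimates for rational product Cantor sets*, Amer. J. Math. 136 (2014), 357–391.

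[BV1] M. Bond and A. Volberg, *The power law for Buffon's needle landing near the Sierpinski gasket*, arXiv:0911.0233.

[BV2] M. Bond and A. Volberg, *Buffon needle lands in $\epsilon$-neighborhood of a 1-dimensional Sierpinski gasket with probability at most $|\log\epsilon|^{-c}$*, C. R. Math. Acad. Sci. Paris 348 (2010), 653–656.

[BV3] M. Bond and A. Volberg, *Buffon's needle landing near Besicovitch irregular self-similar sets*, Indiana Univ. Math. J. 61 (2012). Section numbers and exponents refer to arXiv:0912.5111.

[K] R. Kenyon, *Projecting the one-dimensional Sierpinski gasket*, Israel J. Math. 97 (1997), 221–238.

[Ł] I. Łaba, *Recent progress on Favard length estimates for planar Cantor sets*, arXiv:1212.0247.

[LW] J. C. Lagarias and Y. Wang, *Tiling the line with translates of one tile*, Invent. Math. 124 (1996), 341–365.

[M] C. Marshall, *Improved power laws for the Favard length problem in all dimensions*, arXiv:2509.02882.

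[NPV] F. Nazarov, Y. Peres and A. Volberg, *The power law for the Buffon needle probability of the four-corner Cantor set*, Algebra i Analiz 22 (2010), no. 1, 82–97.

[PS] Y. Peres and B. Solomyak, *How likely is Buffon's needle to fall near a planar Cantor set?*, Pacific J. Math. 204 (2002), 473–496.
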